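\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L_c}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\large\bf Exact Asymptotics of the Prolate Spheroidal Approximation Error\\ in Sobolev Spaces and the Optimal Bandwidth.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}--- Let $E_s(N,c)$ be the largest $L^2$ error made when a function in the unit ball of $H^s([-1,1])$ is replaced by its projection on the first $N$ Prolate Spheroidal Wave Functions (PSWFs) of bandwidth $c$. For every $s>0$, we find the order of $E_s(N,c)$ for all $N$ and $c$, and its exact asymptotics as $N+c\to\infty$, with no relation imposed between $N$ and $c$. The error results from a competition between high frequencies and a boundary layer. When $s\geq1/2$, one explicit formula covers all regimes. We deduce necessary and sufficient conditions on $c$ for the rate $N^{-s}$, and for the error to be equivalent to the Kolmogorov width. For $s>1/2$, the rate $N^{-s}$ holds if and only if
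$$c\leq \frac{\pi N}2-\frac{2s-1}{2\pi}\log N\,(\log N-\log\log N)+O(\log N).$$

\section{Introduction}

Let $I=[-1,1]$ and $s>0$. We ask how well $N$ PSWFs approximate the functions of $H^s(I)$, and which bandwidth does it best.

For $c>0$, the PSWFs $\psi_n=\psi_{n,c}$, $n\geq0$, form the orthonormal basis of $L^2(I)$ that satisfies
\begin{equation}\label{def}
\Lc\psi_n:=-\big((1-x^2)\psi_n'\big)'+c^2x^2\psi_n=\chi_n\psi_n,\qquad
\int_{-1}^1e^{icxy}\psi_n(y)\,dy=\mu_n\psi_n(x),
\end{equation}
see \cite{SP}. The function $\psi_n$ is entire, is real on $\R$, has the parity of $n$ and has $n$ zeros in $(-1,1)$. We fix its sign by $\psi_n(1)>0$. The $\chi_n$ increase with $n$, and $\mu_n^2=(-1)^n2\pi\lambda_n/c$, where $1>\lambda_0>\lambda_1>\cdots>0$ are the eigenvalues of the kernel $\sin c(x-y)/\pi(x-y)$ on $I$.

We put $\|F\|^2_{H^s(\R)}=\frac1{2\pi}\int(1+\xi^2)^s|\widehat F(\xi)|^2d\xi$, and $\|f\|_{H^s(I)}$ is the least norm of an extension of $f$ to $\R$. With $S_Nf=\sum_{n<N}\langle f,\psi_n\rangle\psi_n$ and $N\geq1$, the quantity under study is
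$$E_s(N,c)=\sup\big\{\|f-S_Nf\|_{L^2(I)}:\ \|f\|_{H^s(I)}\leq1\big\}.$$

The main theorem of Bonami and Karoui \cite{BK} is the estimate
\begin{equation}\label{BK}
\|f-S_Nf\|_{L^2(I)}\leq K(1+c^2)^{-s/2}\|f\|_{H^s(I)}+K\sqrt{\lambda_N}\,\|f\|_{L^2(I)}.
\end{equation}
They also obtain the rate $N^{-s}$ when $N\geq Mc$, for some $M\geq\sqrt2$. Other upper bounds are due to Chen, Gottlieb and Hesthaven \cite{CGH}, to Wang \cite{Wang}, whose norms depend on $c$, and to Wang and Zhang \cite{WZ}, who require $c/\sqrt{\chi_N}<2^{-1/6}$, see also \cite{WZZ}. Boyd \cite{Boyd} pointed out that PSWFs can improve on the resolution of polynomials by a factor $\pi/2$, and that they fail beyond the transition bandwidth $\frac\pi2(N+\frac12)$. Computations show that accuracy is lost somewhat before this value \cite{WZZ}. Much more is now known about $\lambda_N$, see \cite{Az,BJK,KRD,KL}. Inserted in \eqref{BK}, such bounds give the rate $c^{-s}$ once $N\geq 2c/\pi+C_s\log^2c$. However, as we shall see, \eqref{BK} is not sharp even when the exact value of $\lambda_N$ is used.

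\medskip
In this work we determine $E_s(N,c)$. Put
\begin{equation}\label{param}
\kappa=\sqrt{\chi_N},\qquad b=\kappa-c,\qquad h=\frac{\log(1+e^{-\pi b})}{\pi(1+c)}\in(0,1).
\end{equation}
The number $h$ turns out to be the width of a boundary layer $J_h=\{1-h\leq|x|\leq1\}$. Let
$$\omega_s(h)=\sup\big\{\|f\|_{L^2(J_h)}:\ \|f\|_{H^s(I)}\leq1\big\},\qquad \gamma=\kappa^{2s}\omega_s(h)^2 .$$
The size of $\omega_s(h)$ is elementary and is given in \eqref{omega} below. We prove that
\begin{equation}\label{order}
E_s(N,c)\asymp\kappa^{-s}+\omega_s(h)\qquad\mbox{for all }N\geq1,\ c>0,
\end{equation}
with constants that depend only on $s>0$. For $s>1/2$ and $N\geq\max(2,2c/\pi)$, this reads
$$E_s(N,c)\asymp N^{-s}+\sqrt{\lambda_N/(1+c)},$$
which is the sharp form of \eqref{BK}. Our main result, Theorem \ref{main}, also gives the constant. For $s\geq1/2$ it states that
\begin{equation}\label{asym}
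E_s(N,c)^2\sim\kappa^{-2s}\,\Phi_s(\gamma)\qquad\mbox{as }N+c\to\infty,
\end{equation}
where $\Phi_s(0)=1$ and, for $\gamma>0$, $\Phi_s(\gamma)$ is the unique number $\Phi>1$ such that
\begin{equation}\label{Phi}
\int_\R\log\big(\Phi-|\tanh\tau|^{2s}\big)\,\frac{2\,d\tau}{\pi^2+4\tau^2}=\log\gamma .
\end{equation}
Theorem \ref{choice} then characterizes the bandwidths for which the PSWFs are asymptotically as good as the best $N$-dimensional subspace of $L^2(I)$.

\smallskip
Section 2 contains the estimates of the Fourier transforms of the PSWFs that we need. In Section 3 we treat three ranges of the parameter $b$, prove the main theorem and apply it to the choice of $c$. Section 4 works out some examples.

We write $\|\cdot\|$ for the norm of $L^2(I)$, and $R_N=\mathrm{Id}-S_N$, $e_\xi(x)=e^{i\xi x}$, $E_s=E_s(N,c)$. Since $\chi_N\geq N(N+1)$ and $\chi_0\sim c$ as $c\to\infty$ \cite{Slepian}, the condition $N+c\to\infty$ implies $\kappa\to\infty$.

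\section{Estimates of the Fourier transforms of the PSWFs}

This section is about the functions
$$y_n(\xi)=\int_{-1}^1e^{i\xi x}\psi_n(x)\,dx=\mu_n\psi_n(\xi/c),\qquad\mbox{for which}\quad \|R_Ne_\xi\|^2=\sum_{n\geq N}|y_n(\xi)|^2 .$$
We first show that, for large $b$, frequencies are resolved almost up to $\kappa$.

\begin{lemma}\label{decay}
If $b>0$ and $0<\epsilon\leq1/2$, then $\|R_Ne_\xi\|^2\leq8\cdot2^{-\epsilon^{3/2}b}$ for $|\xi|\leq\kappa-2\epsilon b$.
\end{lemma}

\begin{proof}
Let $n\geq N$ and $y(\xi)=\psi_n(\xi/c)$, so that $((\xi^2-c^2)y')'=(\chi_n-\xi^2)y$. On $[0,c]$, the Sonin function $y^2+(c^2-\xi^2)y'^2/(\chi_n-\xi^2)$ is nondecreasing, because $(c^2-\xi^2)(\chi_n-\xi^2)$ decreases. Hence $|y|\leq y(c)$ there. On $[c,\kappa]$, the identity $(\xi^2-c^2)y'(\xi)=\int_c^\xi(\chi_n-t^2)y(t)\,dt$ shows that $y$ is positive and increasing.

Let $c\leq\xi_1\leq t\leq\xi\leq\kappa-\epsilon b$. Then $\chi_n-t^2\geq\epsilon b\kappa$ and $\xi^2-c^2\leq2b\kappa$, so the same identity gives $y'(\xi)\geq\frac\epsilon2(\xi-\xi_1)y(\xi_1)$. Thus $y$ at least doubles on each subinterval of $[c,\kappa-\epsilon b]$ of length $2/\sqrt\epsilon$. It follows that
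$$|y_n(\xi)|^2\leq4\cdot2^{-\epsilon^{3/2}b}\,|y_n(\kappa-\epsilon b)|^2,\qquad|\xi|\leq\kappa-2\epsilon b.$$
We sum over $n\geq N$ and use $\|e_{\kappa-\epsilon b}\|^2=2$.
\end{proof}

When $\chi_n$ is close to $c^2$ we need asymptotic formulas. Put
$$\beta_n=\frac{\chi_n-c^2}{2c},\qquad \Lambda(t)=\frac1{1+e^{\pi t}},\qquad \ell(x)=\frac12\log\Big|\frac{1+x}{1-x}\Big|.$$
Let $A_n=|\psi_n(0)|$ for even $n$, and $A_n=|\psi_n'(0)|/c$ for odd $n$. For $\im z\geq0$, $z\neq\pm1$ and $\beta\in\mathbb C$, let
$$P=z^2-1,\qquad W_0=e^{icz}\Big(\frac{z+1}{z-1}\Big)^{i\beta/2},\qquad U=P^{-1/2}W_0,\qquad r=\frac{1-\beta^2+2i\beta z}{P^2},$$
with the branches for which $U\sim e^{icz}/z$ at infinity. Then $W_0(x)$ equals $e^{icx+i\beta\ell(x)}$ for $x>1$, and $e^{\pi\beta/2}e^{icx+i\beta\ell(x)}$ for $|x|<1$. From $W_0'=i(c-\beta/P)W_0$ one computes that
\begin{equation}\label{conj}
(\Lc-c^2-2c\beta)(\varphi U)=PU\big[\varphi''+2i(c-\beta/P)\varphi'+r\varphi\big].
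\end{equation}

The next lemma is of Liouville--Green type \cite{Olver}. Its formula for $\lambda_n$ goes back, for fixed $\beta_n$, to Slepian \cite{Slepian}. We give a proof because we need the normalizations and the uniformity.

\begin{lemma}\label{wkb}
Fix $0<\delta<1$ and put $\Theta_n=c\eta+\beta_n\ell(\eta)$. As $c\to\infty$, uniformly for $|\beta_n|\leq\log^2c$, we have $\lambda_n\sim\Lambda(\beta_n)$ and, uniformly in $\eta$,
\begin{align}
y_n(c\eta)&=A_n\sqrt{\frac{\pi\Lambda(\beta_n)}{2c(1-\eta^2)}}\,\big(e^{i\Theta_n}+(-1)^ne^{-i\Theta_n}+o(1)\big),&&0\leq\eta\leq1-\delta,\label{in}\\
i\,y_n(c\eta)&=A_n\sqrt{\frac{\pi(1-\Lambda(\beta_n))}{2c(\eta^2-1)}}\,\big(e^{i\Theta_n}-(-1)^ne^{-i\Theta_n}+o(1)\big),&&\eta\geq1+\delta.\label{out}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $n$. As in Neumann's formula for Legendre functions, consider
\begin{equation}\label{w}
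w(z)=\int_{-1}^1\frac{e^{ic(z-t)}}{z-t}\psi(t)\,dt=\psi(z)\log\frac{z+1}{z-1}+\mbox{an entire function}.
\end{equation}
For $k(u)=e^{icu}/u$, the results of applying $\Lc$ to $k(z-t)$ in $z$ and in $t$ differ by $(z+t)[(uk)''+c^2uk]_{u=z-t}=0$. Hence $\Lc w=\chi w$. Write
$$w=\overline\mu\,\psi(1)P^{-1/2}W,\qquad W=vW_0.$$
By \eqref{def}, $v$ is holomorphic at infinity with value $1$. It is therefore bounded on $\mathcal H=\{\im z\geq0,\ |z\pm1|\geq\delta\}$. By \eqref{conj}, $(W_0^2v')'=-rW_0^2v$.

For $z\in\mathcal H$, the ray $z+iy$, $y\geq0$, lies in $\mathcal H$. For large $c$ we have $|\beta/P|\leq c/2$ on it, so $|W_0(z+iy)|\leq e^{-cy/2}|W_0(z)|$. Integration along the ray gives
$$|v'(z)|\leq\frac{C_\delta(1+\beta^2)}{c\,(1+|z|)^3}\,\sup_{\mathcal H}|v|.$$
A second integration gives $\sup_{\mathcal H}|v-1|=o(1)\sup_{\mathcal H}|v|$. Consequently
\begin{equation}\label{WW}
W=W_0(1+o(1)),\qquad W'=icW_0(1+o(1))\qquad\mbox{uniformly on }\mathcal H.
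\end{equation}

The boundary value $\im w(x+i0)$ equals $\pi\lambda\psi(x)$ for $x>1$, and $-\pi(1-\lambda)\psi(x)$ for $|x|<1$. Since $\mu^2=(-1)^n2\pi\lambda/c$, we get, respectively,
\begin{equation}\label{exact}
\mu\psi(x)=\frac{\psi(1)}{ic}\,\frac{W-(-1)^n\overline W}{\sqrt{x^2-1}},\qquad
\mu\psi(x)=\frac\lambda{1-\lambda}\,\frac{\psi(1)}c\,\frac{W+(-1)^n\overline W}{\sqrt{1-x^2}}.
\end{equation}
The second formula, or its derivative if $n$ is odd, gives at $x=0$
$$c|\mu|A\sim2\psi(1)e^{\pi\beta/2}\,\lambda/(1-\lambda).$$
The Wronskian $P(\psi w'-\psi'w)$ is constant. Letting $z\to1$ in \eqref{w}, we find that it equals $-2\psi(1)^2$. Its value at $0$ then gives
$$c|\mu|A\sim2\psi(1)e^{-\pi\beta/2}.$$
Hence $(1-\lambda)/\lambda\sim e^{\pi\beta}$, so that $\lambda\sim\Lambda(\beta)$, $1-\lambda\sim1-\Lambda(\beta)$ and $\psi(1)/c\sim A\sqrt{\pi(1-\lambda)/2c}$. We insert these relations and \eqref{WW} in \eqref{exact}.
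\end{proof}

The amplitudes $A_n$ obey the following local Weyl law.

\begin{lemma}\label{weyl}
Let $c\to\infty$, and let $\beta=\beta(c)$ be real with $|\beta|\leq\log^2c$. Let $\sigma_c=\sum A_n^2\,\delta_{\beta_n-\beta}$, where $n\geq0$ runs over the integers of a fixed parity. Then $\int(1+t^2)^{-1}d\sigma_c(t)=O(1)$, and $\sigma_c$ converges vaguely on $\R$ to $dt/\pi$.
\end{lemma}

\begin{proof}
Fix $\zeta$ with $\theta=\im\zeta>0$, a number $L>0$, and a smooth function $\varphi_0$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. On $[0,1)$ put
$$u=\varphi_0(\ell(x)-L)\,\frac{e^{icx+i(\beta+\zeta)\ell(x)}}{\sqrt{1-x^2}},\qquad u_1=\frac1{2c}\big(\Lc-c^2-2c(\beta+\zeta)\big)u.$$
We use \eqref{conj} with $\beta+\zeta$ in place of $\beta$, and the variable $\ell$, for which $d\ell=dx/(1-x^2)$. This gives
$$\|u\|^2_{L^2(0,1)}=\frac1{2\theta}+O_\theta(e^{-2\theta L}),\qquad\|u_1\|_{L^2(0,1)}\leq Ce^{-\theta L}+o(1).$$
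By Green's formula,
$$\int_0^1u\psi_n-\frac1{\beta_n-\beta-\zeta}\int_0^1u_1\psi_n=\frac{u(0)\psi_n'(0)-u'(0)\psi_n(0)}{2c(\beta_n-\beta-\zeta)}.$$
Here $u(0)=1$, $u'(0)\sim ic$ and $|\beta_n-\beta-\zeta|\geq\theta$. The functions $\sqrt2\psi_n$ of one parity form an orthonormal basis of $L^2(0,1)$. We take $\ell^2$ norms in $n$, let $c\to\infty$ and then $L\to\infty$, and obtain
$$\int_\R\frac{\im\zeta}{|t-\zeta|^2}\,d\sigma_c(t)\longrightarrow1 .$$
The choice $\zeta=i$ gives the first claim. Every weak limit of the measures $(1+t^2)^{-1}\sigma_c$ on $\R\cup\{\infty\}$ is thus the Herglotz measure of the harmonic function $1$. This measure is unique and equals $dt/\pi(1+t^2)$.
\end{proof}

\section{The exact size of the approximation error}

Let $B_s$ be the Bessel kernel, defined by $\widehat{B_s}(\xi)=(1+\xi^2)^{-s}$. It is even, positive, integrable and continuous away from $0$. Near $0$, it is continuous if $s>1/2$, equals $\frac1\pi\log\frac1{|x|}+O(1)$ if $s=1/2$, and is comparable to $|x|^{2s-1}$ if $s<1/2$. By duality, $\omega_s(h)^2$ is the norm of the operator with kernel $B_s(x-y)$ on $L^2(J_h)$. So it lies between the mean and the maximum over $x\in J_h$ of $\int_{J_h}B_s(x-y)\,dy$. Hence, as $h\to0$,
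\begin{equation}\label{omega}
\omega_s(h)^2\ \begin{cases}\sim(B_s(0)+B_s(2))\,h,&s>1/2,\\ \sim\pi^{-1}h\log(1/h),&s=1/2,\\ \asymp h^{2s},&s<1/2.\end{cases}
\end{equation}
In particular, for $0<h\leq1$,
\begin{equation}\label{omega2}
\omega_s(h)^2\asymp h\int_0^{1/h}(1+\xi^2)^{-s}d\xi,\qquad h^s\leq C_s\,\omega_s(h).
\end{equation}

\subsection{Approximation away from the transition}

We use the splitting into low and high frequencies on which \eqref{BK} rests. If $T$ is a contraction of $L^2(I)$, $F\in H^s(\R)$ and $\Omega>0$, then
\begin{equation}\label{split}
\|TF\|\leq\Omega^{-s}\|F\|_{H^s(\R)}+\sup_{|\xi|\leq\Omega}\|Te_\xi\|\cdot\frac1{2\pi}\int_{-\Omega}^\Omega|\widehat F(\xi)|\,d\xi .
\end{equation}
With $p=1-x^2$, we also have the identity
\begin{equation}\label{mod}
\Lc(e_\xi u)=e_\xi\big[(c^2x^2+\xi^2p)u-\mathcal Du\big],\qquad\mathcal Du=(pu')'+2i\xi pu'+i\xi p'u.
\end{equation}

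\begin{proposition}\label{high}
If $\kappa\to\infty$ and $b/\log\kappa\to+\infty$, then $\gamma\to0$ and $E_s\sim\kappa^{-s}$.
\end{proposition}

\begin{proof}
Since $h\leq e^{-\pi b}$ decays faster than any power of $\kappa$, we have $\gamma\to0$. Fix $0<\epsilon<1/2$ and let $\Omega=(1-2\epsilon)\kappa\leq\kappa-2\epsilon b$. By Lemma \ref{decay} and \eqref{split},
$$E_s\leq\Omega^{-s}+C\sqrt\kappa\;2^{-\epsilon^{3/2}b/2}=(1+o(1))\,\Omega^{-s}.$$
For the lower bound, fix a smooth $u\neq0$ supported in $[-\epsilon,\epsilon]$, and let $\xi=(1+\epsilon)\kappa$ and $f=e_\xi u$. Since $c<\xi$, \eqref{mod} gives $\|(\Lc-\xi^2)f\|\leq(\epsilon^2+o(1))\xi^2\|f\|$. For $n<N$ we have $\xi^2-\chi_n\geq\xi^2-\kappa^2\geq\epsilon\xi^2$. Hence $\|S_Nf\|\leq(\epsilon+o(1))\|f\|$. As $\|f\|_{H^s(\R)}\sim\xi^s\|f\|$, we get $E_s\geq(1-\epsilon-o(1))\xi^{-s}$. Finally we let $\epsilon\to0$.
\end{proof}

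On the other side of the transition, $R_N$ acts on slowly varying functions as the restriction to $J_h$.

\begin{lemma}\label{layer}
Suppose that $b\to-\infty$, and fix $M\geq1$. Then $\|R_Ne_\xi-\mathbf 1_{J_h}e_\xi\|=o(\sqrt h)$, uniformly for $|\xi|\leq M/h$.
\end{lemma}

\begin{proof}
Put $\rho=1-\kappa^2/c^2$. We have $c\to\infty$ and $h\sim1-\kappa/c$. Therefore $\rho\sim2h-h^2\asymp h$, $c\rho\to\infty$ and $\xi/c\to0$. Let
$$\mathcal K=\frac{\chi_N-\Lc}{c^2\rho},\qquad v(x)=\Big(1-\frac{\xi^2}{c^2}\Big)\frac{p(x)}\rho-1 .$$
Then \eqref{mod} becomes $\mathcal K(e_\xi u)=e_\xi\big(vu+\mathcal Du/(c^2\rho)\big)$. With $\Pi_+=R_N$ and $\Pi_-=S_N$, the operators $e^{\pm t\mathcal K}\Pi_\pm$ are contractions for $t\geq0$.

Fix a small $\epsilon>0$ and a smooth $\varphi:\R\to[0,1]$ equal to $0$ on $(-\infty,\epsilon]$ and to $1$ on $[2\epsilon,\infty)$. For either sign, put $u_t=\varphi(\pm v)e^{-t|v|}$. As in the classical integral solution of Sylvester's equation, we integrate the derivative of $e^{\pm t\mathcal K}\Pi_\pm(e_\xi u_t)$ over $t>0$, and get
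\begin{equation}\label{sylv}
\|\Pi_\pm(e_\xi\varphi(\pm v))\|\leq\frac1{c^2\rho}\int_0^\infty\|\mathcal Du_t\|\,dt .
\end{equation}
We have $|v'|,|v''|\leq2/\rho$, $p\leq2\rho(1+|v|)$ and $|\xi|\leq3M/\rho$. Viewing $u_t$ as a function of $v$, we obtain
$$|\mathcal Du_t|\leq\frac{C_M}\rho\Big[(1+|v|)\big(|\partial_v^2u_t|+|\partial_vu_t|\big)+|u_t|\Big]\leq\frac{C_{M,\epsilon}}\rho\,e^{-t|v|/2}\,\mathbf 1_{\{|v|\geq\epsilon\}}.$$
In the last step we used that $\varphi'$ has compact support, and that $t\leq t|v|/\epsilon$ on the support of $u_t$. The set $\{|v|\leq V\}$ has measure at most $4\rho(1+V)$, so that
$$\int_{|v|\geq\epsilon}e^{-t|v|}dx\leq4\rho\,(1+2/t)\,e^{-\epsilon t/2}.$$
The right side of \eqref{sylv} is therefore at most $C_{M,\epsilon}\sqrt\rho\,(c\rho)^{-2}=o(\sqrt h)$.

Outside the set $\{|v|\leq2\epsilon\}$ we have $\varphi(v)+\varphi(-v)=1$. Eventually we also have $\varphi(-v)=\mathbf 1_{J_h}$ there, because $J_h=\{p\leq2h-h^2\}$. This set has measure at most $C\sqrt\epsilon\,\rho$, with $C$ absolute. Thus $\|R_Ne_\xi-\mathbf 1_{J_h}e_\xi\|\leq(C\epsilon^{1/4}+o(1))\sqrt h$, and $\epsilon$ is arbitrary.
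\end{proof}

\begin{proposition}\label{low}
If $b\to-\infty$, then $\gamma\to\infty$ and $E_s\sim\omega_s(h)$.
\end{proposition}

\begin{proof}
We have $\kappa h\sim\kappa|b|/c\geq\frac12\min(\kappa,|b|)\to\infty$, so $\gamma\to\infty$ by \eqref{omega2}. The operator $T=R_N-\mathbf 1_{J_h}$ is a difference of orthogonal projections, hence a contraction. We apply \eqref{split} with $\Omega=M/h$. By Lemma \ref{layer}, the Cauchy--Schwarz inequality and \eqref{omega2},
$$\|TF\|\leq\big(C_sM^{-s}+o(1)\big)\,\omega_s(h)\,\|F\|_{H^s(\R)}.$$
It remains to let $M\to\infty$.
\end{proof}

\subsection{Approximation in the transition range}

In the remaining range the two sources of error interact. The limit is an extremal problem in the Hardy space $H^2(\mathbb C_+)$ of the upper half-plane. For $a\in L^2(0,\infty)$, $b_\infty\in(-\infty,+\infty]$ and with $\Lambda(+\infty)=0$, define
\begin{align*}
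F_a(\tau)&=\frac1{\sqrt{2\pi}}\int_0^\infty a(t)\sqrt{\Lambda(b_\infty+t)}\,e^{it\tau}dt,\\
G_a(\tau)&=\frac1{\sqrt{2\pi}}\int_0^\infty a(t)\sqrt{1-\Lambda(b_\infty+t)}\,e^{it\tau}dt.
\end{align*}
Then $\|F_a\|_2^2+\|G_a\|_2^2=\|a\|_2^2$, and $G_a$ runs over all of $H^2(\mathbb C_+)$. For $s<1/2$ we put
\begin{equation}\label{Psi}
\Psi_s(b_\infty)=\sup_{\|a\|_2=1}\int_\R\Big(|\coth\tau|^{2s}|F_a(\tau)|^2+|\tanh\tau|^{2s}|G_a(\tau)|^2\Big)d\tau .
\end{equation}
This is finite, because $\|F_a\|_\infty\leq C\|a\|_2$ and $|\coth\tau|^{2s}$ is locally integrable.

\begin{lemma}\label{szego}
{\rm(a)} Equation \eqref{Phi} defines a continuous increasing function $\Phi_s$ on $[0,\infty)$, and $\max(1,\gamma)<\Phi_s(\gamma)<1+\gamma$ for $\gamma>0$. For every $\gamma\geq0$,
\begin{equation}\label{var}
\Phi_s(\gamma)=\sup_{G\in H^2(\mathbb C_+),\ \|G\|_2=1}\Big(\int_\R|\tanh\tau|^{2s}|G(\tau)|^2d\tau+2\pi^2\gamma\,|G(i\pi/2)|^2\Big).
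\end{equation}
{\rm(b)} For $s<1/2$, we have $\Psi_s(+\infty)=1$, and $\Psi_s(b_\infty)>1$ for finite $b_\infty$.
\end{lemma}

\begin{proof}
We follow the solution of Szeg\H o's extremal problem by outer functions, see \cite{Garnett}. For $\Phi>1$, let $O_\Phi$ be an outer function with $|O_\Phi(\tau)|^2=\Phi-|\tanh\tau|^{2s}$ on $\R$. It is bounded, and so is its inverse. The left side of \eqref{Phi} is $\log|O_\Phi(i\pi/2)|^2$. It increases continuously with $\Phi$ and lies strictly between $\log(\Phi-1)$ and $\log\Phi$. As $|\tau|\to\infty$, $\log(1-|\tanh\tau|^{2s})\sim-2|\tau|$, so the Poisson integral of this function is $-\infty$. Hence $|O_\Phi(z)|$ decreases to $0$ as $\Phi\downarrow1$, for each $z\in\mathbb C_+$. This proves the first sentence of (a).

Translating $G$ to infinity shows that the supremum in \eqref{var} is at least $1$. Clearly it is equal to $1$ when $\gamma=0$, which also gives $\Psi_s(+\infty)=1$. The supremum is at most a given $\Phi>1$ if and only if $2\pi^2\gamma|G(i\pi/2)|^2\leq\|O_\Phi G\|_2^2$ for all $G$. The evaluation at $i\pi/2$ has squared norm $1/(2\pi^2)$ on $H^2(\mathbb C_+)$. So the condition is $\gamma\leq|O_\Phi(i\pi/2)|^2$, and \eqref{var} follows.

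For finite $b_\infty$ we have $F_a(\tau)=e^{-\pi b_\infty/2}G_a(\tau+i\pi/2)$. Choose $a$ such that $G_a(z)=1/((z+i)O_\Phi(z))$. Then $\int(1-|\tanh\tau|^{2s})|G_a|^2\leq\pi$, while $\int(|\coth\tau|^{2s}-1)|F_a|^2\to\infty$ as $\Phi\downarrow1$. For $\Phi$ close to $1$, the integral in \eqref{Psi} therefore exceeds $\|a\|_2^2$.
\end{proof}

\begin{proposition}\label{mid}
Consider a sequence of pairs $(N,c)$ with $c\to\infty$, $b=O(\log c)$, $b\to b_\infty\in(-\infty,+\infty]$ and $\gamma\to\gamma_\infty\in[0,\infty]$. Then $\kappa^{2s}E_s^2\sim\Phi_s(\gamma)$ if $s\geq1/2$, and $\kappa^{2s}E_s^2\to\Psi_s(b_\infty)$ if $s<1/2$. Moreover,
\begin{equation}\label{lowfreq}
\sup_{|\xi|\leq c/2}\|R_Ne_\xi\|^2=O(h).
\end{equation}
\end{proposition}

\begin{proof}
Note that $\kappa\sim c$ and $\beta:=\beta_N=b+o(1)$. Put $t_n=\beta_n-\beta$.

By duality, $E_s^2$ is the supremum of $q(g)=\frac1{2\pi}\int(1+\xi^2)^{-s}|\widehat g|^2d\xi$ over the unit vectors $g=\sum_{n\geq N}g_n\psi_n$ of $L^2(I)$, extended by $0$. Even and odd functions are orthogonal for $q$. We may therefore assume that $g_n=0$ unless $(-1)^n=\varsigma$, where $\varsigma=\pm1$. With $Y=\sum g_ny_n$, we then have
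$$q(g)=\frac1\pi\int_0^\infty(1+\xi^2)^{-s}|Y(\xi)|^2d\xi,\qquad\frac1\pi\int_0^\infty|Y(\xi)|^2d\xi=1.$$

\smallskip
{\it Step 1: profiles.} Consider a sequence of such vectors $g$ with fixed $\varsigma$, and the measures $\nu_c=\sqrt\pi\sum g_nA_n\delta_{t_n}$, carried by $[0,\infty)$. By Lemma \ref{weyl}, for $\varphi$ continuous with compact support,
\begin{equation}\label{CS}
\Big(\int|\varphi|\,d|\nu_c|\Big)^2\leq\pi\int|\varphi|^2d\sigma_c\longrightarrow\int|\varphi|^2dt .
\end{equation}
So, along a subsequence, $\nu_c$ converges vaguely to $a(t)\,dt$, where $a\in L^2(0,\infty)$ and $\|a\|_2\leq1$. We call $a$ the profile. Conversely, let $a$ be continuous, compactly supported in $(0,\infty)$ and of norm $1$. By Lemma \ref{weyl}, $a$ is the profile of the sequence obtained by normalizing the vectors with $g_n=\sqrt\pi A_na(t_n)$ for even $n$ and $g_n=0$ for odd $n$.

From now on, $g$ is a sequence with profile $a$. We write $\tau=\ell(\eta)$ and $\Theta=c\eta+\beta\tau$. Thus $\eta=\tanh\tau$ for $\eta<1$, $\eta=\coth\tau$ for $\eta>1$, and $|d\tau|=d\eta/|1-\eta^2|$. Away from $\eta=1$ we have $\Theta'\sim c$ and $\Theta''=o(c)$. Hence the integral of $e^{\pm2i\Theta}$ against any fixed integrable function of $\eta$ tends to $0$.

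\smallskip
{\it Step 2: frequencies below $c$.} Put $k_c(t)=(\Lambda(\beta+t)/(ch))^{1/2}$ for $t\geq0$. We have $ch\sim\int_\beta^\infty\Lambda(t)\,dt$, and $\beta$ is bounded below. So $k_c(t)\leq Ce^{-\pi t/2}$, and $k_c$ converges uniformly to a unit vector $k$ of $L^2(0,\infty)$. If $b_\infty=+\infty$, then $k(t)=\sqrt\pi e^{-\pi t/2}$. By the first claim of Lemma \ref{weyl} and the inequality in \eqref{CS},
$$\int k_c(t)e^{it\tau}d\nu_c(t)\longrightarrow\phi(\tau):=\int_0^\infty k(t)a(t)e^{it\tau}dt$$
locally uniformly, and $\int k_c\,d|\nu_c|$ is bounded independently of $g$. The function $\phi$ is Lipschitz, and $|F_a|^2=(\lim ch)|\phi|^2/(2\pi)$.

Apply Lemma \ref{decay} with $\epsilon=1/2$ and with $N$ replaced by the first index $n$ such that $\beta_n>\log^2c$. It shows that, on $[0,c]$, the terms with $\beta_n>\log^2c$ contribute less than any power of $1/c$ to $Y$. This is $o(\sqrt h)$, because $b=O(\log c)$. For the other terms we use \eqref{in}. We obtain, uniformly for $0\leq\eta\leq1-\delta$,
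\begin{equation}\label{Y}
Y(c\eta)=\sqrt{\frac h{2(1-\eta^2)}}\,\Big(e^{i\Theta}\phi(\tau)+\varsigma e^{-i\Theta}\phi(-\tau)+o(1)\Big).
\end{equation}
The same argument gives $|Y|\leq C\sqrt h$ on $[0,c/2]$ with $C$ independent of $g$. Taking the supremum over $g$ of each parity proves \eqref{lowfreq}.

Let $q_\delta(g)=\frac1\pi\int_0^{(1-\delta)c}(1+\xi^2)^{-s}|Y|^2d\xi$ and $\tau_\delta=\ell(1-\delta)$. From \eqref{Y},
\begin{align}
\frac c\pi\int_0^{1-\delta}|Y(c\eta)|^2d\eta&\longrightarrow\int_{-\tau_\delta}^{\tau_\delta}|F_a|^2d\tau,\label{mass}\\
c^{2s}q_\delta(g)&\longrightarrow\int_{-\tau_\delta}^{\tau_\delta}|\coth\tau|^{2s}|F_a|^2d\tau\qquad(s<1/2),\label{small}
\end{align}
where \eqref{small} uses that $(c^{-2}+\eta^2)^{-s}\to\eta^{-2s}$ in $L^1(0,1)$. If $s>1/2$, dominated convergence in the variable $\xi=c\eta$ gives
$$\frac{q_\delta(g)}h\longrightarrow\frac{|\phi(0)|^2}\pi\int_0^\infty\frac{1+\varsigma\cos2\xi}{(1+\xi^2)^s}\,d\xi=\big(B_s(0)+\varsigma B_s(2)\big)|\phi(0)|^2.$$
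If $s=1/2$, we use $\phi(\pm\tau)=\phi(0)+O(\xi/c)$. An integration by parts shows that $\int_0^{(1-\delta)c}(1+\xi^2)^{-1/2}\cos2\Theta\,d\xi=O(1)$. Hence
$$q_\delta(g)=\big(|\phi(0)|^2+o(1)\big)\,\pi^{-1}h\log c.$$
In this case $\gamma\asymp ch\log c\asymp e^{-\pi b}\log c$. So either $\gamma_\infty=0$, or $b=O(\log\log c)$ and $\log(1/h)\sim\log c$. By \eqref{omega}, we conclude that for every $s\geq1/2$,
\begin{equation}\label{large}
c^{2s}q_\delta(g)=\gamma\big(d_\varsigma|\phi(0)|^2+o(1)\big)+o(1),\qquad\mbox{where }d_{1}=1,\ \ 0\leq d_{-1}\leq1 .
\end{equation}

\smallskip
{\it Step 3: frequencies above $c$.} We claim that, for every continuous $m>0$ on $(1,\infty)$,
\begin{equation}\label{lsc}
\liminf\frac c\pi\int_1^\infty m(\eta)|Y(c\eta)|^2d\eta\geq\int_\R m(|\coth\tau|)\,|G_a(\tau)|^2d\tau .
\end{equation}
For $\varphi\in C_c^\infty(\R\setminus\{0\})$ and $\eta>1$, put
$$Z(\eta)=\frac{e^{i\Theta}\varphi(\tau)-\varsigma e^{-i\Theta}\varphi(-\tau)}{\sqrt{\eta^2-1}},\qquad z_n=i\sqrt{\frac c\pi}\int_1^\infty y_n(c\eta)\overline{Z(\eta)}\,d\eta .$$
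The function $Z$ is supported in a fixed compact subset of $(1,\infty)$, and \eqref{conj} gives $\|(\Lc-\chi_N)Z\|_2=O(c)$. The function $\eta\mapsto y_n(c\eta)$ solves $\Lc y=\chi_ny$ on $\R$. So replacing $Z$ by $(\Lc-\chi_N)Z$ multiplies $z_n$ by $2ct_n$. By Bessel's inequality and Plancherel's theorem,
$$\sum_n(2ct_n)^2|z_n|^2\leq2\|(\Lc-\chi_N)Z\|_2^2=O(c^2).$$
Hence the terms with $t_n>L$ contribute $O(1/L)$ to $\sum g_nz_n$. For bounded $t_n$ and $(-1)^n=\varsigma$, \eqref{out} gives, uniformly,
$$z_n=\frac{A_n}{\sqrt2}\Big(\sqrt{1-\Lambda(\beta+t_n)}\int_\R e^{it_n\tau}\overline{\varphi(\tau)}\,d\tau+o(1)\Big).$$
It follows that $\sum g_nz_n\to\int G_a\overline\varphi\,d\tau$. On the other hand,
$$\Big|\sum g_nz_n\Big|^2\leq\frac c\pi\int_1^\infty m|Y(c\eta)|^2d\eta\int_1^\infty\frac{|Z|^2}m\,d\eta,$$
and the last integral tends to $\int|\varphi(\tau)|^2m(|\coth\tau|)^{-1}d\tau$. Optimizing in $\varphi$ proves \eqref{lsc}.

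\smallskip
{\it Step 4: conclusion.} Suppose first that $s\geq1/2$ and $\gamma_\infty=\infty$. Since $c^{2s}(q-q_{1/2})=O(1)$, \eqref{large} gives $c^{2s}q(g)/\gamma\to d_\varsigma|\int ka|^2$. This limit is at most $1$. By Step 1, it can be made arbitrarily close to $1$. So $\kappa^{2s}E_s^2\sim\gamma\sim\Phi_s(\gamma)$.

In the other cases we define a bounded quadratic form $\mathcal B$. If $s<1/2$, $\mathcal B(a)$ is the integral in \eqref{Psi}. If $s\geq1/2$ and $\gamma_\infty<\infty$, then $ch\to0$ by \eqref{omega}. So $b_\infty=+\infty$, $F_a=0$ and $|\phi(0)|^2=2\pi^2|G_a(i\pi/2)|^2$, and we put
$$\mathcal B(a)=\int_\R|\tanh\tau|^{2s}|G_a|^2d\tau+2\pi^2\gamma_\infty|G_a(i\pi/2)|^2.$$
By Lemma \ref{szego}, the norm $\|\mathcal B\|$ is $\Psi_s(b_\infty)$ or $\Phi_s(\gamma_\infty)$, and it is at least $1$.

For even $g$, we use \eqref{small} or \eqref{large}, and \eqref{lsc} with $m=\eta^{-2s}$. Letting $\delta\to0$, we get $\liminf c^{2s}q(g)\geq\mathcal B(a)$. By Step 1, this gives $\liminf c^{2s}E_s^2\geq\|\mathcal B\|$.

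For the upper bound, the normalization of $Y$ implies
$$c^{2s}q(g)\leq(1-\delta)^{-2s}+c^{2s}q_\delta(g)-\frac c\pi\int_0^{1-\delta}|Y(c\eta)|^2d\eta-\frac c\pi\int_1^\infty(1-\eta^{-2s})|Y(c\eta)|^2d\eta .$$
We apply \eqref{mass}--\eqref{lsc}, now with $m=1-\eta^{-2s}$, and let $\delta\to0$. For either parity,
$$\limsup c^{2s}q(g)\leq1-\|a\|_2^2+\mathcal B(a)\leq\|\mathcal B\|.$$
Every sequence of almost extremal vectors $g$ has a subsequence with a fixed parity and a profile. Hence $c^{2s}E_s^2\to\|\mathcal B\|$.
\end{proof}

\subsection{The error in Sobolev spaces and the choice of the bandwidth}

The three propositions together give the main result. Recall that $\kappa$, $b$ and $h$ are defined in \eqref{param}.

\begin{theorem}\label{main}
Let $s>0$ and let $N+c\to\infty$ in any manner.

{\rm(a)} If $s\geq1/2$, then
$$E_s(N,c)^2=(1+o(1))\,\kappa^{-2s}\,\Phi_s\big(\kappa^{2s}\omega_s(h)^2\big).$$

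{\rm(b)} If $s<1/2$, then $E_s(N,c)\sim\omega_s(h)$ when $b\to-\infty$, and $E_s(N,c)^2\sim\Psi_s(b_\infty)\kappa^{-2s}$ when $b\to b_\infty\in(-\infty,+\infty]$.

Moreover, for every $s>0$, the two-sided estimate \eqref{order} holds for all $N\geq1$ and $c>0$.
\end{theorem}

\begin{proof}
Every sequence with $N+c\to\infty$ has a subsequence along which $b\to-\infty$, or $b/\log\kappa\to+\infty$, or the hypotheses of Proposition \ref{mid} hold. So (a) and (b) follow from Propositions \ref{high}, \ref{low} and \ref{mid}, since $\Phi_s(0)=\Psi_s(+\infty)=1$ and $\Phi_s(\gamma)\sim\gamma$ at infinity.

If \eqref{order} failed, the ratio of its two sides would tend to $0$ or $\infty$ along a sequence. We have $\Phi_s(\gamma)\asymp1+\gamma$. For $s<1/2$, the number $\gamma\asymp(\kappa h)^{2s}$ is bounded when $b$ is bounded below. Hence (a) and (b) force $N+c$ to stay bounded. But then both sides of \eqref{order} are comparable to $1$. Indeed $E_s\leq1$, and $E_s$ is bounded below because $S_N$ annihilates a nonzero polynomial of degree at most $N$.
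\end{proof}

To express this in terms of $N$ and $c$, we use two known results. Let $\mathbf E$ be the complete elliptic integral of the second kind, which decreases from $\pi/2$ to $1$ on $[0,1]$. Osipov \cite{Osipov} proved that, for $N\geq2$, the condition $N\geq2c/\pi$ implies $b>0$, and that $b>0$ implies
\begin{equation}\label{Os}
N<\frac2\pi\,\kappa\,\mathbf E(c/\kappa)<N+3 .
\end{equation}
Landau and Widom \cite{LW} proved that, for fixed $0<\alpha<1$ and $c\to\infty$,
\begin{equation}\label{LW}
\#\{n:\lambda_n>\alpha\}=\frac{2c}\pi+\frac1{\pi^2}\log\frac{1-\alpha}\alpha\,\log c+o(\log c).
\end{equation}

\begin{corollary}
Let $N\geq\max(2,2c/\pi)$. With constants depending only on $s$,
\begin{equation}\label{lam}
E_s(N,c)\asymp\begin{cases}N^{-s}+\sqrt{\lambda_N/(1+c)},&s>1/2,\\ N^{-1/2}+\sqrt{\lambda_N\log(2+c)/(1+c)},&s=1/2,\\ N^{-s},&s<1/2.\end{cases}
\end{equation}
Furthermore, for every $F\in H^s(\R)$,
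\begin{equation}\label{newBK}
\|F-S_NF\|_{L^2(I)}\leq C_sN^{-s}\|F\|_{H^s(\R)}+C_s\sqrt{\frac{\lambda_N}{1+c}}\int_{-c/2}^{c/2}|\widehat F(\xi)|\,d\xi .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{Os}, $\kappa\asymp N$. Both claims are clear for bounded $N$. It is then enough to check them along sequences as in Propositions \ref{high} and \ref{mid}. In the first case $E_s\asymp N^{-s}$, and $\lambda_N=\frac1{2\pi}\int_{-c}^c|y_N|^2d\xi$ decays faster than any power of $N$ by Lemma \ref{decay}. In the second case $c\asymp N$ and $\log(1/h)\asymp\log c$, and Lemma \ref{wkb} gives $\lambda_N\asymp ch$. So \eqref{lam} follows from \eqref{order} and \eqref{omega}, and \eqref{newBK} follows from \eqref{lowfreq} and \eqref{split} with $\Omega=c/2$.
\end{proof}

\begin{remark}
The integral in \eqref{newBK} is at most $\sqrt{2\pi c}\,\|F\|_{L^2(\R)}$. So \eqref{newBK} implies \eqref{BK} in this range, up to the value of $K$. For $s>1/2$, the integral is also at most $C_s\|F\|_{H^s(\R)}$. This is the source of the factor $(1+c)^{-1/2}$ gained over \eqref{BK}, and \eqref{lam} shows that no further gain is possible.
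\end{remark}

We come to the choice of $c$. Let $d_N$ be the Kolmogorov width of the unit ball of $H^s(I)$ in $L^2(I)$, that is, the least worst-case error over all subspaces of dimension $N$. For $N\geq3$, define the real number $T=T(N,c)$ by
$$c=\frac{\pi N}2-\frac{\log N}{2\pi}\big(\vartheta_s(N)+T\big),\qquad
\vartheta_s(N)=\begin{cases}(2s-1)(\log N-\log\log N),&s>1/2,\\ \log\log N,&s=1/2,\\0,&s<1/2.\end{cases}$$

\begin{theorem}\label{choice}
Let $s>0$, let $N\to\infty$, and let $c=c(N)>0$ be arbitrary.

{\rm(a)} $E_s(N,c)=O(N^{-s})$ if and only if $T$ is bounded below.

{\rm(b)} $E_s(N,c)\sim(\pi N/2)^{-s}$ if and only if $T\to+\infty$ and $c\sim\pi N/2$.

{\rm(c)} $\inf_{c>0}E_s(N,c)\sim d_N\sim(\pi N/2)^{-s}$. Thus {\rm(b)} describes all asymptotically optimal bandwidths.
\end{theorem}

\begin{proof}
We first show that every subsequence has a further subsequence of one of three kinds:
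\begin{itemize}
\item[(A)] $\gamma\to\infty$ and $T\to-\infty$;
\item[(B)] $\gamma\to\gamma_\infty\in(0,\infty)$, $T$ is bounded and $\kappa\sim\pi N/2$; if $s<1/2$, then also $b$ has a finite limit;
\item[(C)] $\gamma\to0$, $T\to+\infty$ and $b\to+\infty$.
\end{itemize}
Put $\Delta=\pi N/2-c$, so that $T=2\pi\Delta/\log N-\vartheta_s(N)$.

If $b\to b_\infty\in\R$, then $\lambda_N\to\Lambda(b_\infty)$ by Lemma \ref{wkb}. So \eqref{LW} gives $\Delta/\log c\to b_\infty/2$, and $T=\pi b_\infty-\vartheta_s(N)+o(1)$. Since $h\asymp1/c$, we are in case (A) if $s\geq1/2$, and in case (B) otherwise.

Suppose that $b\to-\infty$, and fix $b_0\in\R$. Lemma \ref{weyl} eventually provides an index $n>N$ with $b_0-1\leq\beta_n\leq b_0$. Hence $\liminf\lambda_N\geq\Lambda(b_0)$ for all $b_0$, that is, $\lambda_N\to1$. By \eqref{LW}, $\Delta/\log c\to-\infty$, and in particular $N\leq c$. With Proposition \ref{low}, this gives case (A).

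Suppose that $b\to+\infty$. By \eqref{Os}, $\Delta=\kappa\mathbf E(c/\kappa)-c+O(1)\geq b-O(1)$. The expansion $\mathbf E(k)=1+\frac14(1-k^2)\big(\log\frac1{1-k^2}+O(1)\big)$ as $k\to1$ gives
\begin{equation}\label{Delta}
\Delta=\frac b2\log\frac cb+O(b)\qquad\mbox{if }b\leq\sqrt\kappa .
\end{equation}
If $b/\log\kappa\to\infty$, these two relations show that $\Delta/\log^2N\to\infty$, and we are in case (C) by Proposition \ref{high}. If $b=O(\log c)$, then \eqref{Delta} reads
$$T=H(b)-\vartheta_s(N)+O(1),\qquad H(b)=\pi b\Big(1-\frac{\log b}{\log c}\Big).$$
For $s<1/2$ this is case (C). For $s\geq1/2$, \eqref{omega} gives $\log\gamma=\pi(b^*-b)+O(1)$, where $\pi b^*=(2s-1)\log c$ if $s>1/2$, and $\pi b^*=\log\log c$ if $s=1/2$. We have $H(b^*)=\vartheta_s(N)+O(1)$, and $H'=\pi+o(1)$ between $b$ and $b^*$. Hence
$$T=-(1+o(1))\log\gamma+O(1),$$
which leads to (A), (B) or (C), according to the limit of $\gamma$.

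We now apply Theorem \ref{main}. In case (A) we claim that $N^sE_s\to\infty$. If $\kappa<c/2$, then $h$ is bounded below, and so is $E_s$. If $\kappa\geq c/2$, the function $\sqrt{1-x^2}\,\psi_N$ solves an equation $W''+QW=0$ with $Q\geq\chi_N-c^2x^2\geq\frac34\kappa^2$ for $|x|\leq1/4$. It has at most $N$ zeros there, so Sturm's comparison theorem gives $\kappa=O(N)$. As $\kappa^sE_s\to\infty$, the claim follows.

In case (B), Lemma \ref{szego} shows that $(\pi N/2)^sE_s$ has a finite limit larger than $1$.

In case (C), \eqref{Os} gives
\begin{equation}\label{ell}
E_s\sim\kappa^{-s}\sim\mathbf E(c/\kappa)^s\,(\pi N/2)^{-s}.
\end{equation}
By \eqref{Os} again, $\mathbf E(c/\kappa)\to1$ if and only if $c\sim\pi N/2$. This proves (a) and (b).

The choice $c=\pi N/2-\log^3N$ gives the upper bounds in (c). The lower bound for $d_N$ is classical, and can be seen as follows. Let $\Omega=(1+\epsilon)\pi N/2$. Any subspace of dimension $N$ is orthogonal to a unit vector $g$ in the span of $\psi_{0,\Omega},\dots,\psi_{N,\Omega}$, and $\frac1{2\pi}\int_{-\Omega}^\Omega|\widehat g|^2\geq\lambda_N(\Omega)$. By duality, $d_N^2\geq(1+\Omega^2)^{-s}\lambda_N(\Omega)$. Finally $\lambda_N(\Omega)\to1$ by \eqref{LW}, and $\epsilon$ is arbitrary.
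\end{proof}

\begin{remark}
Part {\rm(c)}, and the sufficiency of a margin $\pi N/2-c=C_s\log^2N$ with $C_s$ large, can also be derived from the proof of \eqref{BK} and the eigenvalue bounds of \cite{KRD}. That route requires $\lambda_N=O(c^{-2s})$. By Lemma \ref{wkb} and \eqref{Delta}, this forces a margin of at least $(s/\pi+o(1))\log^2N$. Theorem \ref{choice} shows that the true coefficient is $(s-\frac12)/\pi$ for $s>1/2$, and that no term of order $\log^2N$ is needed for $s\leq1/2$.
\end{remark}

\begin{remark}
The estimates \eqref{order} and \eqref{lam} and Theorem \ref{choice}{\rm(a)} hold for any equivalent norm on $H^s(I)$. The exact constants refer to the norm fixed in Section 1. Our proof gives no rate for the $o(1)$ in Theorem \ref{main}, and we have no closed form for the function $\Psi_s$ defined by \eqref{Psi}.
\end{remark}

\section{Examples}

We end with three natural ways of tying $c$ to $N$.

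\medskip
\noindent{\bf Example 1:} Let $c/N\to\alpha\in[0,\pi/2)$. By \eqref{ell} and \eqref{Os},
$$E_s(N,c)\sim\Big(\frac{2\,\mathbf E(k)}{\pi N}\Big)^s,\qquad\mbox{where}\quad\frac k{\mathbf E(k)}=\frac{2\alpha}\pi .$$
For a fixed bandwidth this is $N^{-s}$. As $\alpha$ increases to $\pi/2$, the constant in front of $N^{-s}$ decreases from $1$ to the optimal value $(2/\pi)^s$.

\medskip
\noindent{\bf Example 2:} Let $N=2c/\pi+O(1)$. The proof of Theorem \ref{choice} shows that $b\to0$, so that $h\sim2\log2/(\pi^2N)$. For every $s>1/2$, Theorem \ref{main} gives
$$E_s(N,c)^2\sim\frac{2\log2}{\pi^2}\,\frac{B_s(0)+B_s(2)}N .$$
For instance, $B_1(x)=\frac12e^{-|x|}$, and $E_1(N,c)^2\sim(1+e^{-2})\log2/(\pi^2N)$. With this number of terms, the worst-case error is of order $N^{-1/2}$ however large $s$ is.

\medskip
\noindent{\bf Example 3:} Let $s>1/2$ and $c=\pi N/2-\theta\log^2N$, with $\theta>0$ fixed. Then \eqref{Delta} gives $b\sim2\theta\log N$, and
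$$E_s(N,c)=N^{-\min(s,\ 1/2+\pi\theta)+o(1)}.$$
This bandwidth is asymptotically optimal if $\theta\geq(2s-1)/(2\pi)$, and it loses a power of $N$ otherwise. So no fixed $\theta$ suits all Sobolev spaces, whereas $c=\pi N/2-\log^3N$ is asymptotically optimal for every $s>0$.

\end{document}
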